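# An elementary proof of the blow-up lemma for approximate decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kühn, Osthus and Tyomkyn proved that a system of super-regular pairs can be almost decomposed into any compatible family of bounded degree spanning graphs. We give a short proof of their theorem in full, including its conclusions on candidate sets, test sets and conflicts. Beyond Markov's and the Cauchy–Schwarz inequalities, we use only Hall's theorem and Azuma's inequality. The proof also works online: each graph can be embedded before the next is revealed.

## 1. Introduction

### Previous work

The blow-up lemma of Komlós, Sárközy and Szemerédi [7] embeds one bounded degree spanning graph into a system of super-regular pairs. Kim, Kühn, Osthus and Tyomkyn [6] showed that such graphs can be packed edge-disjointly until almost all edges are used. Their proof stacks the graphs into almost regular ones, establishes a "uniform" blow-up lemma, runs a nibble, and patches the resulting overlaps.

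The simplest proof we know of is due to Ehard and Joos [4]. It packs cluster by cluster and relies on two substantial results: the pseudorandom hypergraph matching theorem of Ehard, Glock and Joos [3], and the classical blow-up lemma. For quasirandom, non-partite hosts, Allen, Böttcher, Hladký and Piguet [1] analysed a random greedy packing. Both papers go beyond [6] in directions that we do not pursue, such as pre-embedded vertices and general vertex testers in [4], and unbounded degrees in [1].

### The theorem

For vertex sets $U,W$, possibly overlapping, let $e_G(U,W)$ count the ordered pairs $(u,w)\in U\times W$ with $uw\in E(G)$. A pair $(V',V'')$ of sets of size at most $n$ is **$(\varepsilon,d)$-uniform** in $G$, where $d\in[0,1]$, if
$$e_G(U,W)=d|U||W|\pm\varepsilon n^2\qquad\text{for all }U\subseteq V',\ W\subseteq V''.$$
Every $(\varepsilon,d)$-regular pair is $(\varepsilon,d)$-uniform. As in [6], an $(\varepsilon,d)$-regular pair is *super-regular* if each vertex is adjacent to a $d\pm\varepsilon$ fraction of the other side.

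Let $R$ be a graph on $[r]$, with loops allowed. Let $X=X_1\cup\dots\cup X_r$ and $V=V_1\cup\dots\cup V_r$ be partitions with $|X_i|=|V_i|=n_i$. A graph $H$ on $X$ **follows $R$** if $e_H(X_i,X_j)=0$ whenever $ij\notin R$. Two vertices of $X_i$ are in the same **type class** if they have equally many neighbours in $X_j$ for each $j$. A **test** is a pair $(Q,W)$ with $Q\subseteq X_i$ and $W\subseteq V_i$ for some $i$.

A list assignment $A$ gives each $x\in X_i$ a set $A(x)\subseteq V_i$. We view $A$ as a bipartite graph and put $A(v)=\{x:v\in A(x)\}$. It is **admissible** for $H$ if, for every $i$:

- **(A1)** $(X_i,V_i)$ is $(\varepsilon,a_i)$-uniform in $A$ for some $a_i\ge\alpha$;
- **(A2)** $|A(x)|\ge\alpha n$ for all $x\in X_i$;
- **(A3)** $|A(v)\cap Y|\ge\alpha|Y|-\varepsilon n$ for all $v\in V_i$ and all type classes $Y\subseteq X_i$.

The *full lists* $A(x)=V_i$ are always admissible in the following setting.

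**Theorem 1.** *Let $1/n\ll\varepsilon\ll\alpha,1/\Delta$ and $1/n\ll1/r$. Suppose that each vertex of $R$ has at most $\Delta$ neighbours and that $\alpha n\le n_i\le n$ for all $i$. Let $G$ be a graph on $V$ such that, for all $ij\in R$, the pair $(V_i,V_j)$ is $(\varepsilon,d_{ij})$-uniform and every vertex of $V_i$ has at least $(d_{ij}-\varepsilon)n_j$ neighbours in $V_j$, where $d_{ij}=d_{ji}$.*

*Let $s\le n/\alpha$. For $t\in[s]$, let $H_t$ be a graph on $X$ of maximum degree at most $\Delta$ that follows $R$, let $A_t$ be admissible for $H_t$, and let $\mathcal T_t$ be a set of at most $e^{\varepsilon n}$ tests. Suppose that*
$$\sum_t e_{H_t}(X_i,X_j)\le(d_{ij}-\alpha)n_in_j\qquad\text{for all }ij\in R.\tag{1}$$
*Then there are pairwise edge-disjoint embeddings $\psi_t$ of $H_t$ into $G$ such that:*

- *(a) $\psi_t(x)\in A_t(x)$ for all $t$ and $x$;*
- *(b) $|\psi_t(Q)\cap W|=|Q||W|/n_i\pm\alpha n$ for all $t$ and all $(Q,W)\in\mathcal T_t$ with $W\subseteq V_i$;*
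- *(c) for all $ij\in R$ and $v\in V_i$, the packing uses $\sum_te_{H_t}(X_i,X_j)/n_i\pm\alpha n$ edges from $v$ to $V_j$.*

*This remains true if $H_t,A_t,\mathcal T_t$ are chosen as functions of $\psi_1,\dots,\psi_{t-1}$, provided that the hypotheses are never violated.*

Section 6 deduces the main packing theorem of [6] (Theorem 6.1 there) and its headline results (Theorems 1.2–1.4).

### What is new

The main contribution is the proof. It needs no nibble, hypergraph matching theorem, classical blow-up lemma, Hajnal–Szemerédi theorem or regularisation of the $H_t$. It treats partite and non-partite hosts together, and it gives the online statement at no extra cost.

To embed one graph, we cut its vertex set into blocks of *constant* size, take a uniformly random bijection $\pi$, and permute the images within each block so that edges go to edges. This correction is local, so it only ever inspects a bounded random sample of the host. In an $\eta$-uniform host, the adjacencies in such a sample are almost independent of where the sample lies. The corrected map is therefore as evenly distributed as $\pi$, up to an error that is **linear in $\eta$**. Each graph then multiplies the error bound by only $1+O(1/n)$, so we can embed linearly many graphs one after another. The few vertices where the correction fails are repaired greedily.

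Several ingredients are borrowed. Embedding well-separated sets by perfect matchings is due to Rödl and Ruciński [10]. A reserve of edges appears in [1, 4, 6], and [1] also embeds the graphs one at a time while keeping the remainder quasirandom. Lemma 3 is the usual telescoping proof of the counting lemma [8]. Lipschitz dependence of a local rule on the cut norm is also the basis of the theory of flip processes [5]. The repair is a switching in the style of Sauer and Spencer [11], close to the reservoir method of Böttcher, Montgomery, Parczyk and Person [2].

## 2. Preliminaries

Choose constants, with $m$ an integer, such that
$$1/n\ll\varepsilon\ll1/m\ll\delta\ll\beta\ll\alpha,1/\Delta,\qquad\text{and put }\eta_0=\varepsilon^{1/9}.$$
Constants in $O(\cdot)$ depend only on $m,\delta,\beta,\alpha,\Delta$. In particular, they do not depend on $\varepsilon$, $r$, $n$ or the parameter $\eta$ below. For $x\in X_i$ and $U\subseteq V$, write $\mu_x(U)=|U\cap V_i|/n_i$.

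**Azuma's inequality** (see [9]). A martingale with $N$ steps, each of size at most $c$, ends at distance at least $\lambda$ from its start with probability at most $2\exp(-\lambda^2/(2Nc^2))$.

We use the following standard example. Let $Z$ be a function of independent uniformly random bijections whose domains have total size $N$. Suppose that swapping two values of one bijection changes $Z$ by at most $c$. Then revealing the values one at a time gives such a martingale from $\mathbb EZ$ to $Z$.

**The reserve.** By (1), $d_{ij}\ge\alpha$. For $ij\in R$, put each edge between $V_i$ and $V_j$ into a graph $P$ independently with probability $\alpha/(2d_{ij})$. Let $F_0=G-P$. By Azuma's inequality and a union bound, we can fix an outcome with the following properties for all $ij\in R$.

- In $P$, the pair $(V_i,V_j)$ is $(2\varepsilon,\alpha/2)$-uniform, and all degrees from $V_i$ to $V_j$ are at least $\beta n$.
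- In $F_0$, it is $(2\varepsilon,d_{ij}-\alpha/2)$-uniform, and these degrees are at least $(d_{ij}-\alpha/2-2\varepsilon)n_j$.

We record one consequence.

**(P)** If $ij\in R$, $C\subseteq V_i$ and $|C|\ge\beta^{2\Delta+1}n$, then all but $O(\varepsilon n)$ vertices $w\in V_j$ satisfy $|N_P(w)\cap C|\ge\beta|C|$.

Indeed, the set $W$ of exceptions satisfies $(\alpha/2-\beta)|C||W|\le2\varepsilon n^2$.

## 3. A random partial embedding

In Sections 3 and 4 we fix one triple $H,A,\mathcal T$ as in Theorem 1. We also fix $\eta\in[\eta_0,\sqrt{\eta_0}]$ and a graph $F\subseteq F_0$ of available edges with the following property.

**(F)** For all $ij\in R$, the pair $(V_i,V_j)$ is $(\eta,p_{ij})$-uniform in $F$, where $p_{ij}=p_{ji}\ge\beta$, and all $F$-degrees from $V_i$ to $V_j$ are at least $\beta n$.

### Blocks

We choose a family of disjoint **blocks**. Each block consists of $m$ vertices of one type class that are pairwise at distance at least $3$ in $H$. For $U\subseteq V$, call $x\in X_i$ **$U$-typical** if it lies in a block $B$ such that, for all $T\subseteq B$,
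$$|\{w\in U\cap V_i:A(w)\cap B=T\}|=a_i^{|T|}(1-a_i)^{m-|T|}\,|U\cap V_i|\pm\eta_0n.\tag{2}$$

**Lemma 2.** *The blocks can be chosen so that, for every $i$:*

- *(B1) for every $U\subseteq V$, all but at most $\eta_0n$ vertices of $X_i$ are $U$-typical;*
- *(B2) for every $v\in V_i$, at most $n/m^2$ vertices of $X_i$ lie in blocks $B$ with $|A(v)\cap B|<\beta m$.*

For full lists any maximal family of blocks works, so the proof is needed only for general lists.

*Proof.* We treat each $X_i$ separately. It has $O(1)$ type classes. Ignore those smaller than $\sqrt\varepsilon n$. Order each of the others at random and cut it into consecutive $m$-tuples, ignoring the remainder. Call a tuple *crowded* if two of its vertices are at distance at most $2$. The expected number of crowded tuples is $O(1)$.

Fix $v\in V_i$ and reveal a tuple $B$ entry by entry. By (A3), each entry lies in $A(v)$ with conditional probability at least $\alpha/2$. Azuma's inequality gives $\mathbb P(|A(v)\cap B|<\beta m)\le m^{-3}$. Applying it again, now to the random orders, shows that (B2) holds for the tuples with probability $1-o(1)$.

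Next fix $I\subseteq[m]$. For a tuple $B=(x_1,\dots,x_m)$, define $f_B\in\mathbb R^{V_i}$ by
$$f_B(w)=\mathbf 1\big[\{k:w\in A(x_k)\}=I\big]-a_i^{|I|}(1-a_i)^{m-|I|}.$$
Applying (A1) to the positive and negative terms separately gives
$$\sum_{x\in X_i}\big||A(x)\cap U|-a_i|U|\big|\le2\varepsilon n^2\qquad\text{for all }U\subseteq V_i.$$
So, given at most $2m$ entries, the list of a further entry splits any given set $U$ in the ratio $a_i:(1-a_i)$ with expected error $O(\sqrt\varepsilon n)$. Using this $m$ times gives $\mathbb E|\langle f_B,\mathbf 1_U\rangle|=O(\sqrt\varepsilon n)$, even conditionally on another tuple $B'$. As $f_{B'}$ is an indicator minus a constant, the sum $\Sigma=\sum_{B,B'}|\langle f_B,f_{B'}\rangle|$ has mean $O(\sqrt\varepsilon n^3)$.

By Markov's inequality, some outcome satisfies (B2), has $O(1)$ crowded tuples, and has $\Sigma=O(\sqrt\varepsilon n^3)$ for every $I$. Take its uncrowded tuples as blocks. For every $U\subseteq V_i$ and suitable signs, Cauchy–Schwarz gives
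$$\sum_B|\langle f_B,\mathbf 1_U\rangle|=\Big\langle\sum_B\pm f_B,\mathbf 1_U\Big\rangle\le\sqrt{n\Sigma}=O(\varepsilon^{1/4}n^2).$$
Hence only $O(\varepsilon^{1/4}n/\eta_0)$ blocks violate (2). Only $O(\sqrt\varepsilon n)$ vertices of $X_i$ lie in no block, so (B1) follows. ∎

### The local rule

Fix such blocks. Greedily colour them with colours $1,\dots,\Delta m+1$ so that blocks joined by an edge of $H$ get different colours.

Let $\pi:X\to V$ be a uniformly random bijection with $\pi(X_i)=V_i$ for all $i$. It determines two kinds of **bits**:

- $b(x,y)=b(y,x)=\mathbf 1[\pi(x)\pi(y)\in E(F)]$, for distinct $x\in X_i$ and $y\in X_j$ with $ij\in R$;
- $\ell(x,y)=\mathbf 1[\pi(y)\in A(x)]$, for $x,y$ in the same block, possibly equal.

The *bits of a set* $S\subseteq X$ are the $b(x,y)$ with $x,y\in S$ and the $\ell(x,y)$ with $y\in S$.

We build a partial map $\sigma:X\to X$ from the bits alone. Process the blocks in order of colour. At a block $B$, call $(x,x')\in B\times B$ **allowed** if
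$$\ell(x,x')=1,\quad\text{and}\quad b(x',\sigma(y))=1\text{ for every }y\in N_H(x)\text{ at which }\sigma\text{ is already defined.}$$
If the allowed pairs contain a permutation of $B$, define $\sigma$ on $B$ to be the first such permutation in some fixed order. Otherwise $B$ **fails**, and $\sigma$ stays undefined on $B$.

Put $\phi=\pi\circ\sigma$. This embeds $H[\operatorname{dom}\phi]$ into $F$ and respects the lists. We denote the image graph by $\phi(H)$. Whenever $\phi^{-1}(v)$ exists, it lies in the same type class as $\pi^{-1}(v)$.

To make locality precise, let $H^+$ be $H$ with each block turned into a clique. By induction on $c$, the outcome at a block of colour $c$ is determined by the bits of the $H^+$-ball of radius $2c-1$ around any of its vertices. Let $L(x)$ be the $H^+$-ball of radius $2\Delta m+4$ around $x$. The bits of $L(x)$ then determine $\sigma$ within $H^+$-distance $3$ of $x$. Moreover $|L(x)|=O(1)$, each vertex lies in $O(1)$ of these balls, and $\bigcup_{x\in X_i}L(x)$ meets $O(1)$ of the sets $X_j$.

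A **local sum** is a random variable $Z=\sum_{x\in X_i}Z_x$, where each $Z_x=O(1)$ is determined by $\pi|_{L(x)}$. By the facts just listed,
$$Z-\mathbb EZ\ \text{ is a sum of }O(n)\text{ martingale steps of size }O(1).\tag{3}$$
In particular, $|Z-\mathbb EZ|\le n/m$ with probability at least $1-e^{-2\varepsilon n}$.

### Comparison with independent bits

Let $\mathbb P^*$ be the law under which all bits are independent, with mean $p_{ij}$ for the $b$-bits between $X_i$ and $X_j$, and mean $a_i$ for the $\ell$-bits in $X_i$.

**Lemma 3.** *Let $S\subseteq X$ have size $O(1)$. Suppose that each $y\in S$ is $U_y$-typical, for given sets $U_y\subseteq V$. For every event $\mathcal E$ determined by the bits of $S$,*
$$\mathbb P\big(\mathcal E\text{ and }\pi(y)\in U_y\text{ for all }y\in S\big)=\mathbb P^*(\mathcal E)\prod_{y\in S}\mu_y(U_y)\pm O(\eta).$$
*This also holds if the left side is conditioned on the value $\pi(z)$ at one vertex $z\notin S$.*

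*Proof.* We may assume that $\mathcal E$ prescribes all bits of $S$. At a cost of $O(1/n)$, replace the $\pi(y)$ by independent uniform vertices $w_y$ of the appropriate sets $V_i$. The left side becomes
$$\mathbb E\prod_{y\in S}\mathbf 1[w_y\in U'_y]\prod_{xy}g_{xy}(w_x,w_y).$$
Here $U'_y$ consists of the vertices of $U_y$ that give the prescribed values of $\ell(\cdot,y)$. The second product runs over the $b$-bits of $S$, and $g_{xy}$ indicates adjacency or non-adjacency in $F$, as prescribed.

Replace the factors $g_{xy}$ one at a time by the corresponding constants $p_{ij}$ or $1-p_{ij}$. When all variables except $w_x,w_y$ are fixed, the product of the other factors has the form $c\,\mathbf 1_U(w_x)\mathbf 1_W(w_y)$ with $0\le c\le1$. So by (F), each replacement costs at most $\eta/\alpha^2$.

Finally, by (2), $\mu_y(U'_y)$ is within $O(\eta)$ of $\mu_y(U_y)$ times the $\mathbb P^*$-probability of the prescribed values of $\ell(\cdot,y)$. ∎

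**Lemma 4.** *Suppose that the bits are independent with means at least $\beta$. Then each block fails with probability at most $m^{-3}$. This remains true if, for one vertex $z$, the bits $\ell(\cdot,z)$ are instead constants, at least $\beta m$ of which equal $1$.*

*Proof.* Consider a block $B$, and condition on the bits of the union of the earlier blocks. The vertices of $B$ have disjoint neighbourhoods, so different pairs $(x,x')$ depend on disjoint sets of unrevealed bits. Without an exceptional vertex in $B$, the pairs are therefore allowed independently, each with probability at least $\rho=\beta^{\Delta+1}$.

By Hall's theorem, for $k\in\{m-1,m\}$, a random $k\times k$ bipartite graph of this kind has no perfect matching with probability at most
$$\sum_{j=1}^k\binom kj\binom k{j-1}(1-\rho)^{j(k+1-j)}\le2\sum_{j\ge1}\big(k^2(1-\rho)^{k/2}\big)^j\le m^{-4}.$$
If $B$ contains the exceptional vertex $z$, first find an allowed pair $(x,z)$. This fails with probability at most $(1-\rho)^{\beta m}\le m^{-4}$. Then match the remaining vertices using the case $k=m-1$. ∎

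A **star** is a pair $(x,S)$ with $S\subseteq N_H(x)$. For a family $\mathcal S$ of stars whose centres lie in one set $X_i$, and for $U,W\subseteq V$, let $Z(\mathcal S,U,W)$ count the stars in $\mathcal S$ on which $\phi$ is defined with $\phi(x)\in U$ and $\phi(S)\subseteq W$. This is a local sum. For $T\subseteq X$, put $q(T)=\mathbb P^*(\sigma\text{ is defined on all of }T)$.

The next lemma is the key estimate. Note that $q$ does not depend on $U$ or $W$.

**Lemma 5.** *There is a constant $K=O(1)$ such that*
$$\mathbb EZ(\mathcal S,U,W)=\sum_{(x,S)\in\mathcal S}q(\{x\}\cup S)\,\mu_x(U)\prod_{y\in S}\mu_y(W)\pm K\eta n.\tag{4}$$
*Moreover, with probability at least $1-e^{-2\varepsilon n}$,*
$$Z(\mathcal S,U,W)=\sum_{(x,S)\in\mathcal S}\mu_x(U)\prod_{y\in S}\mu_y(W)\pm\delta n.\tag{5}$$

*Proof.* By (B1), for all but $O(\eta n)$ stars $(x,S)$, every vertex of $L(x)$ is typical for each of $U$, $W$ and $V$. Consider such a star, and fix values of the bits of $L(x)$ for which $\sigma$ is defined on $\{x\}\cup S$. These values determine the distinct vertices $\sigma(x)$ and $\sigma(y)$, $y\in S$, of $L(x)$. The star is counted exactly when $\pi$ maps the first into $U$ and the others into $W$. Apply Lemma 3 to $L(x)$, and sum over the $O(1)$ choices of values. This proves (4).

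By Lemma 4, $q(\{x\}\cup S)\ge1-(\Delta+1)m^{-3}$ unless the star has a vertex in no block, which happens for $O(\eta n)$ stars. There are at most $2^\Delta n$ stars in $\mathcal S$, so (5) follows from (3) and (4). ∎

## 4. Completing the embedding

For a partial embedding $\chi$, define the candidate set of $x\in X$ in the reserve by
$$C_\chi(x)=A(x)\cap\bigcap_{y\in N_H(x)\cap\operatorname{dom}\chi}N_P(\chi(y)).$$
Call $x$ **poor** if $|C_\phi(x)|<\beta^{\Delta+1}n$. Let $D$ consist of the vertices outside $\operatorname{dom}\phi$ and the neighbours of poor vertices. We will embed $D$ afresh. Let $D^+$ be $D$ together with its neighbours, and call $v\in V$ **spoiled** if $v\notin\phi(X\setminus D^+)$.

**Lemma 6.** *Every $v\in V$ is spoiled with probability at most $1/m$.*

*Proof.* Let $v\in V_i$ and $N=N_F(v)$. The vertex $z=\pi^{-1}(v)$ is uniform in $X_i$. By Lemma 2, the following hold except with probability $O(\eta)+1/(\alpha m^2)$:

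- every vertex of $L(z)$ is typical for each of $V$, $N$, $V\setminus N$ and $N_P(v)$;
- the block $B$ containing $z$ satisfies $|A(v)\cap B|\ge\beta m$.

Condition on such a value of $z$. If $v$ is spoiled, then $B$ or an adjacent block fails, or some vertex within $H$-distance $2$ of $B$ is poor.

*Failure.* The bits $\ell(\cdot,z)$ are now constants, and at least $\beta m$ of them equal $1$. The bit $b(z,y)$ records whether $\pi(y)\in N$. Apply Lemma 3 to $L(z)\setminus\{z\}$ with sets $U_y\in\{V,N,V\setminus N\}$. It shows that, up to $O(\eta)$ in total variation, the remaining bits of $L(z)$ are independent, with mean $\mu_y(N)\ge\beta$ for $b(z,y)$ and with the means of $\mathbb P^*$ otherwise. By Lemma 4, the probability that $B$ or an adjacent block fails is at most $(\Delta m+1)m^{-3}+O(\eta)$.

*Poor vertices.* Let $x$ be within $H$-distance $2$ of $B$. Then
$$C_\phi(x)=A(x)\cap\bigcap_{y\in S}N_P(\pi(y))$$
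for some $S\subseteq L(z)$ with $|S|\le\Delta$, whose vertices lie in parts adjacent in $R$ to the part of $x$. There are $O(1)$ possibilities for $(x,S)$. Fix one, and intersect with the neighbourhoods one at a time, starting with that of $\pi(z)=v$ if $z\in S$.

We have $|A(x)|\ge\beta n$ by (A2). Also $|A(x)\cap N_P(v)|\ge\alpha\beta n-O(\eta n)\ge\beta^2n$ by (2). By (P), each further neighbourhood retains at least a $\beta$ fraction of the current set, except with probability $O(\varepsilon)$. Hence some such $x$ is poor with probability $O(\varepsilon)$.

These probabilities sum to less than $1/m$. ∎

Call $\phi$ **good** if the following hold for all $i$.

- **(G1)** $|D^+\cap X_i|\le2n/m$.
- **(G2)** Let $v\in V_i$. Let $C\subseteq V_i$ be the intersection of one list with at most $\Delta$ $P$-neighbourhoods, with $|C|\ge\beta^{2\Delta+1}n$. Then at least $\beta^{3\Delta+2}n$ vertices $y\in A(v)$ satisfy $\phi(y)\in C$ and $\phi(N_H(y))\subseteq N_P(v)$.
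- **(G3)** $|\phi(Q)\cap W|=|Q||W|/n_i\pm\delta n$ for all $(Q,W)\in\mathcal T$ with $W\subseteq V_i$.

**Lemma 7.** *The map $\phi$ is good with probability at least $1-2e^{-\varepsilon n}$.*

*Proof.* The local sum $|D^+\cap X_i|$ equals the number of spoiled vertices in $V_i$, so Lemma 6 and (3) give (G1).

For (G2), apply (5) to the stars $(y,N_H(y))$ with $y\in A(v)$, taking $U=C$ and $W=N_P(v)$. By (A3) there are at least $2\beta n$ such stars, and each contributes at least $\beta^{3\Delta+1}$ to the sum. For (G3), apply (5) to the stars $(x,\emptyset)$ with $x\in Q$.

There are at most $2e^{\varepsilon n}$ conditions, and each fails with probability at most $e^{-2\varepsilon n}$. ∎

The repair itself is deterministic. In the next lemma, $P'$ will be the used part of the reserve and $M$ the set of heavily used vertices.

**Lemma 8.** *Let $\phi$ be good. Let $P'\subseteq P$ have maximum degree at most $2\Delta\delta n$, and let $M\subseteq V$ satisfy $|M\cap V_i|\le\delta n$ for all $i$. Then there are an embedding $\psi$ of $H$ that respects the lists and a set of **touched** vertices of $V$ such that:*

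- *(R1) each $V_i$ has at most $\delta^3n$ touched vertices, and every touched vertex of $M$ is spoiled;*
- *(R2) $\psi^{-1}(v)=\phi^{-1}(v)$ for every untouched $v$;*
- *(R3) every edge of $\psi(H)$ outside $\phi(H)$ lies in $P-P'$ and has both ends touched.*

*Proof.* Start with $\chi=\phi|_{X\setminus D}$ and embed the vertices of $D$ one at a time. We maintain that every unembedded $x$ satisfies
$$|C_\chi(x)|\ge\beta^{\Delta+1+k}n,\tag{6}$$
where $k$ is the number of its neighbours in $D$ embedded so far. This holds initially: if $x$ is poor then $C_\chi(x)=A(x)$, and otherwise $C_\chi(x)\supseteq C_\phi(x)$.

To embed $x\in D\cap X_i$, take an unused vertex $v\in V_i$. We choose a *partner* $y$ among the vertices given by (G2) for $v$ and $C=C_\chi(x)$, and then set
$$\chi(x):=\phi(y),\qquad\chi(y):=v.$$
We require the following of $y$.

1. It is not in $D^+$, and it is neither equal nor adjacent to an earlier partner.
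2. The map $\phi$ sends neither $y$ nor any neighbour of $y$ into $M$.
3. No edge of $P'$ joins $\phi(y)$ to $\chi(N_H(x))$, or $v$ to $\phi(N_H(y))$.
4. For every unembedded neighbour $x'$ of $x$, we have $|N_P(\phi(y))\cap C_\chi(x')|\ge\beta|C_\chi(x')|$.

By (G1), each $X_j$ contains at most $2n/m$ partners, so condition 1 excludes at most $\delta n$ vertices. Conditions 2 and 3 exclude at most $(\Delta+1)^2\delta n$ and $4\Delta^2\delta n$ vertices respectively. Condition 4 excludes $O(\varepsilon n)$ vertices by (P). The total is less than $\beta^{3\Delta+2}n$, so a partner exists.

By condition 1, before this move $\chi$ agrees with $\phi$ on $y$ and its neighbours, and moving $y$ changes no candidate set of a vertex in $D$. The new map is therefore an embedding that respects the lists, and by condition 3 its new edges lie in $P-P'$. Condition 4 preserves (6).

Let $\psi$ be the final map. Call a vertex touched if it is spoiled, or if it is the $\phi$-image of a partner or of a neighbour of a partner. The image of $\chi$ only grows, so each vertex $v$ used above is spoiled. Now (R2) and (R3) follow from the construction, and (R1) follows from (G1) and condition 2. ∎

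## 5. Proof of Theorem 1

With $K$ as in Lemma 5, put
$$\eta_t=\eta_0(1+K/n)^t.$$
Since $K$ does not depend on $\varepsilon$, we have $\eta_t\le\eta_0e^{K/\alpha}\le\sqrt{\eta_0}$ for all $t\le s$.

Starting from $F_0$ and $p^0_{ij}=d_{ij}-\alpha/2$, we embed $H_1,H_2,\dots$ in turn. We continue as long as the following hold after step $t$, as they do for $t=0$.

- **(I1)** $F_t$ satisfies (F) with parameters $\eta_t$ and $p^t_{ij}$.
- **(I2)** No vertex has been touched in more than $2\delta n$ steps.

**Step $t$.** Apply Section 3 to $H_t,A_t,\mathcal T_t$ and $F_{t-1}$, using a fresh random bijection $\pi_t$. This gives $\phi_t$ and the function $q_t$. Put
$$F_t=F_{t-1}-\phi_t(H_t),\qquad p^t_{ij}=p^{t-1}_{ij}-\frac1{n_in_j}\sum_{\substack{(x,y)\in X_i\times X_j\\ xy\in E(H_t)}}q_t(\{x,y\}).$$
By (1), $p^t_{ij}\ge\alpha/2$.

If $\phi_t$ is not good, stop. Otherwise obtain $\psi_t$ from Lemma 8. Here $P'$ consists of the edges of $P$ used so far, and $M$ is the set of vertices touched in at least $\delta n$ earlier steps. The lemma applies because (I2) and (R3) bound the degrees of $P'$ by $2\Delta\delta n$, while (R1) gives $|M\cap V_i|\le s\delta^2\le\delta n$. By (R3), $\psi_t$ is edge-disjoint from the earlier embeddings.

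**Concentration.** Let $\mathbb E_k$ denote expectation conditional on the first $k-1$ steps. For $ij\in R$, $U\subseteq V_i$ and $W\subseteq V_j$, let $Z_k=e_{\phi_k(H_k)}(U,W)$. Applying (4) to the stars $(x,\{y\})$ with $x\in X_i$ and $y\in X_j$ gives
$$\mathbb E_kZ_k=(p^{k-1}_{ij}-p^k_{ij})|U||W|\pm K\eta_{k-1}n.\tag{7}$$

By Lemma 7, with probability $1-o(1)$ every $\phi_t$ that we draw is good. Also, with probability $1-o(1)$, the following hold for every step $t$ that is performed, all $ij,U,W$ as above, and all $v\in V_i$:
$$\Big|\sum_{k\le t}(Z_k-\mathbb E_kZ_k)\Big|\le\varepsilon n^2,\tag{8}$$
$$\sum_{k\le t}\big|N_{H_k}(\pi_k^{-1}(v))\cap X_j\big|=\sum_{k\le t}\frac{e_{H_k}(X_i,X_j)}{n_i}\pm\varepsilon n,\tag{9}$$
$$\text{each vertex of }V\text{ is spoiled in at most }t/m+\varepsilon n\text{ of the first }t\text{ steps.}\tag{10}$$

These follow from Azuma's inequality, with all martingales frozen when the process stops. By (3), the sum in (8) consists of $O(n^2)$ martingale steps of size $O(1)$. So (8) fails with probability at most $e^{-\varepsilon^3n^2}$, which allows a union bound over the at most $sr^24^n$ choices. For (9) and (10), the martingales have at most $s$ steps of size at most $\Delta$, and there are polynomially many choices. Their conditional means come from the uniformity of $\pi_k^{-1}(v)$ in $X_i$ and from Lemma 6.

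**The process does not stop.** Fix an outcome with all these properties, and suppose that step $t$ is performed. By (7) and (8),
$$\big|e_{F_t}(U,W)-p^t_{ij}|U||W|\big|\le3\varepsilon n^2+\sum_{k\le t}K\eta_{k-1}n=(3\varepsilon+\eta_t-\eta_0)n^2\le\eta_tn^2.$$

When $\phi_k^{-1}(v)$ exists, it lies in the type class of $\pi_k^{-1}(v)$. So the left side of (9) bounds the number of edges from $v$ to $V_j$ removed from $F_0$. By (1), at least $(\alpha/2-2\varepsilon)n_j-\varepsilon n\ge\beta n$ such edges remain. This proves (I1).

Once a vertex belongs to $M$, it is touched only when it is spoiled. By (10), it is touched at most $\delta n+1+s/m+\varepsilon n\le2\delta n$ times. This proves (I2), so all $s$ steps are performed.

**The conclusions.** Property (a) holds by construction, and (b) follows from (G3), (R1) and (R2). For (c), the vertices $\psi_t^{-1}(v)$ and $\pi_t^{-1}(v)$ lie in the same type class in all but at most $2\delta n$ steps, by (R2) and (I2). Thus (9) gives (c) with error at most $2\Delta\delta n+\varepsilon n\le\alpha n$.

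Step $t$ uses no information about later triples, and all estimates for it are conditional on the past. The proof therefore also covers triples that depend on the earlier embeddings. ∎

## 6. The theorems of Kim, Kühn, Osthus and Tyomkyn

We first deduce [6, Theorem 6.1]. We merge its fixed small constants into $\gamma$ and its fixed large constants into $k$. The statement in [6] has one further hypothesis on $\Lambda$, which we do not need.

**Corollary 9.** *Let $1/n\ll\varepsilon\ll\gamma,1/k$ and $1/n\ll1/r$. Let $R$ be loopless with maximum degree at most $k$, and let $n-k\le n_i\le n$. For $ij\in R$, let $G[V_i,V_j]$ be $(\varepsilon,d_{ij})$-super-regular with $d_{ij}\ge\gamma$. Let $s\le n/\gamma$ and $d_0\ge\gamma$, and assume the following.*

- *Each $H_t$ follows $R$. For $ij\in R$, all vertices of $H_t[X_i,X_j]$ have degree $k^t_{ij}\le k$, except for at most $k^2$ of degree $k^t_{ij}+1$. Moreover, $\sum_tk^t_{ij}\le(1-\gamma)d_{ij}n$.*
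- *Each $A_t[X_i,V_i]$ is $(\varepsilon,d_0)$-super-regular.*
- *$\mathcal T$ is a set of at most $e^{\varepsilon n}$ tests $(Q,W)$ with $|Q|,|W|\ge\gamma n$.*
- *$\Lambda$ is a graph on a subset of $[s]\times X$, with at most $\varepsilon n$ vertices in each $\{t\}\times X_i$ and maximum degree at most $(1-2\gamma)d_0n$.*

*Then there are pairwise edge-disjoint embeddings $\psi_t$ of $H_t$ into $G$ such that:*

- *$\psi_t(x)\in A_t(x)$ for all $t$ and $x$;*
- *$|\psi_t(Q)\cap W|=(1\pm\gamma)|Q||W|/n$ for all $t$ and all $(Q,W)\in\mathcal T$;*
- *$\psi_t(x)\ne\psi_{t'}(x')$ whenever $(t,x)(t',x')\in E(\Lambda)$.*

*Proof.* Apply the online form of Theorem 1 with $\alpha=\gamma^3/2$, $\Delta=k(k+1)$, and $2\varepsilon$ in place of $\varepsilon$. Condition (1) holds because its left side is at most $(d_{ij}-\gamma^2)n^2+k^2s$.

Before step $t$, delete from $A_t(x)$ every vertex $\psi_{t'}(x')$ with $t'<t$ and $(t,x)(t',x')\in E(\Lambda)$. This changes at most $\varepsilon n$ lists in each $X_i$, so (A1) holds. Each list keeps at least $(d_0-\varepsilon)(n-k)-(1-2\gamma)d_0n\ge\alpha n$ vertices, so (A2) holds.

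One type class contains all but at most $k^3$ vertices of $X_i$. Every $v\in V_i$ remains in at least $(d_0-\varepsilon)n_i-k^3-\varepsilon n\ge\alpha n$ lists of that class. For the other type classes, (A3) is trivial.

The first two conclusions now follow from (a) and (b). The third follows from the deletions when $t\ne t'$, and from injectivity when $t=t'$. ∎

Theorem 1.4 of [6] packs at most $n/\gamma$ arbitrary bounded degree graphs that follow a bounded degree graph $R$. There the parts have size $n$, the pairs are $(\varepsilon,d)$-super-regular with $d\ge\gamma$, and $\sum_te_{H_t}(X_i,X_j)\le(1-\gamma)dn^2$ for $ij\in R$. This is Theorem 1 with full lists and $\alpha=\gamma^2/2$. The same choice covers unequal densities and part sizes differing by a constant, which is [6, Theorem 8.1].

The remaining two headline results are [6, Theorems 1.2 and 1.3].

**Corollary 10.** *Let $1/n\ll\varepsilon\ll\gamma,p_0,1/\Delta,1/r$ and $p\ge p_0$. Let $H_1,\dots,H_s$ have maximum degree at most $\Delta$, with $s$ arbitrary.*

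*(i) Suppose that $G$ and all $H_t$ have $n$ vertices, and that $G$ has all degrees $(1\pm\varepsilon)pn$ and all codegrees $(1\pm\varepsilon)p^2n$. If $\sum_te(H_t)\le(1-\gamma)p\binom n2$, then the $H_t$ pack into $G$. If also $\sum_te(H_t)\ge(1-2\gamma)p\binom n2$, the packing can be chosen so that the unused edges have maximum degree at most $4\gamma pn$.*

*(ii) Suppose that $G$ and all $H_t$ are $r$-partite with parts of size $n$, and that all pairs of parts of $G$ are $(\varepsilon,p)$-super-regular. If $\sum_te(H_t)\le(1-\gamma)e(G)$, then the $H_t$ pack into $G$.*

*Proof.* While two graphs have at most $n/4$ edges each, merge them by placing their non-isolated vertices disjointly, respecting the parts in (ii). We may thus assume that $s\le2n$ in (i) and $s\le2r^2n$ in (ii).

(i) For every $U\subseteq V(G)$, the degree and codegree conditions give
$$\sum_w\big(|N_G(w)\cap U|-p|U|\big)^2\le3\varepsilon n^3+n^2.$$
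By Cauchy–Schwarz, $(V(G),V(G))$ is $(2\sqrt\varepsilon,p)$-uniform. Apply Theorem 1 with $R$ a single loop, full lists, and $\alpha=\gamma p_0/3$. Under the additional assumption, (c) bounds every unused degree by
$$(1+\varepsilon)pn-(1-2\gamma)p(n-1)+\alpha n\le4\gamma pn.$$

(ii) Permute the parts of each $H_t$ independently and uniformly at random. For $i\ne j$, the sum $\sum_te_{H_t}(X_i,X_j)$ has mean at most $(1-\gamma)(p+\varepsilon)n^2$, and its terms are independent and at most $\Delta n$. By Azuma's inequality, some outcome makes all these sums at most $(1-\gamma/2)pn^2$. Apply Theorem 1 with $R=K_r$, full lists, $\alpha=\gamma p_0/(2r^2)$, and $\max(\Delta,r)$ in place of $\Delta$. ∎
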